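# An elementary proof of the structure theorem for optimal dual pairs of reconstruction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Ruiz and Stojanoff proved that the minimizers of the joint potential of a projective reconstruction system and a dual system all have the same spectrum, use the canonical dual, and split into tight systems. Their proof rests on Klyachko's theorem on sums of Hermitian matrices, the Fan–Pall theorem, and local cross sections over products of Grassmannians. We give a short proof that uses only matrix calculus, the implicit function theorem and simple field extensions. It does not use convexity of the set of attainable spectra. The same proof shows that every Euclidean local minimizer is global, and establishes their majorization conjecture.

## 1. The theorem

Fix weights $v_1,\dots,v_m>0$ and integers $1\le k_1,\dots,k_m\le d$ with $n=\sum k_i\ge d$. We split every complex $d\times n$ matrix into blocks, $A=[A_1\ \cdots\ A_m]$, where $A_i$ is $d\times k_i$. Put
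$$S_A=AA^*=\sum_i A_iA_i^*.$$
The *projective reconstruction systems* with these weights form the set
$$\mathcal P=\{A:\ A_i^*A_i=v_i^2I\text{ for all }i,\ \ S_A\text{ invertible}\}.$$
In the notation of [1], the system is $\{V_i\}=\{A_i^*\}$ and $A$ is its synthesis operator. The set $\mathcal P$ is nonempty: fill the columns cyclically with the standard basis vectors and multiply block $i$ by $v_i$.

For $A\in\mathcal P$, the matrix $P_i=v_i^{-2}A_iA_i^*$ is the orthogonal projection onto the range of $A_i$, and $S_A=\sum v_i^2P_i$. Thus $A$ describes a weighted fusion frame. It is *tight* if $S_A$ is scalar.

A *dual pair* is a pair $(A,W)$ with $A\in\mathcal P$, $W\in\mathbb C^{d\times n}$ and $WA^*=I$. The *canonical dual* of $A$ is $A^\#=S_A^{-1}A$. The *joint potential* of a dual pair is
$$\operatorname{RSP}(A,W)=\operatorname{tr}S_A^2+\operatorname{tr}S_W^2 .$$
All norms are Frobenius norms. Dual pairs carry the Euclidean metric $d_P$ and the pseudometric $d_S=\|S_A-S_{A'}\|+\|S_W-S_{W'}\|$.

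We write $\lambda(S)$ for the eigenvalues of $S$ in decreasing order. For decreasing vectors, majorization $\alpha\prec\beta$ means that $\sum_{l\ge j}\alpha_l\ge\sum_{l\ge j}\beta_l$ for all $j$, with equality for $j=1$. Two decreasing vectors that majorize each other are equal.

**Theorem.** *There is a vector $\lambda_v\in\mathbb R_{>0}^d$, equal to $\lambda(S_A)$ for some $A\in\mathcal P$, with the following properties.*

1. *For a dual pair $(A,W)$, these conditions are equivalent:*
   - *(a) it is a global minimizer of* RSP*;*
   - *(b) it is a local minimizer for $d_S$;*
   - *(c) it is a local minimizer for $d_P$;*
   - *(d) $W=A^\#$ and $\lambda(S_A)=\lambda_v$.*
2. *For such a pair, $S_A$ and its spectral projections commute with every $A_iA_i^*$. The system $A$ is an orthogonal sum of tight projective systems, one on each eigenspace of $S_A$. Their number, dimensions and tight constants are the same for all minimizers.*
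3. *$\lambda_v\prec\lambda(S_B)$ for every $B\in\mathcal P$.*

## 2. Previous results and what is new

The main result of Massey, Ruiz and Stojanoff [1, Theorems 6.3 and 6.6, Remark 6.7] is the equivalence of (a), (b) and (d), together with part 2. They also prove the commutation and the splitting for $d_P$-local minimizers. They obtain (c)⇒(a) only for irreducible systems [1, Lemma 6.4]. Part 3 is their Conjecture 7.4.

Theirs is the only proof of the result that I know of. Its three ingredients are replaced as follows.

| Assertion | Tool in [1] | Tool here |
|---|---|---|
| The dual is canonical | Spectra of all duals, via Fan–Pall | The identity (5) |
| Splitting into tight systems | Smooth local cross sections and reduction to irreducible systems | One first derivative |
| Uniqueness of the spectrum | Convexity of $\{\lambda(S_A):A\in\mathcal P\}$, via Klyachko's theorem [2] | One second derivative and Lemma 1 |

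The difficulty lies in the last row. One could quote Kirwan's convexity theorem [3] there instead, but that exchanges one deep theorem for another. We compare a local minimizer directly with an arbitrary system.

For the related potential $\operatorname{tr}S_A^2$, the following is known.

- Benedetto and Fickus [4] proved that local minimizers are global for unit vectors.
- Casazza and Fickus [5] and Massey, Ruiz and Stojanoff [6] obtained the splitting for fusion frames. Uniqueness of the optimal spectrum is proved in [6], again by Klyachko's theorem.
- Heineken, Llarena and Morillas [7] showed that a local minimizer is global if each of its subspaces lies in one eigenspace of $S_A$.
- Needham and Shonkwiler [8] used geometric invariant theory to show that local minimizers are global when the weights are equal and a tight fusion frame exists.

For vector frames (all $k_i=1$), part 3 is in [9], and local minimizers of strictly convex potentials are known to be global [10].

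**What is new.** The main contribution is the elementary, self-contained proof. With no additional work it gives (c)⇒(a) and part 3 for all parameters. I have not found these two statements in the literature, although specialists may recognize them as instances of the theory of moment maps and Harder–Narasimhan filtrations.

**Sources of ideas.** The first variation below is standard; compare [4, 5]. The second variation extends the perturbations of [4, 7]. Passing from a surjective derivative to a statement about all configurations is the tangent-space method of Terracini's lemma, used by Schofield [11] for quivers and by Belkale [12] for Horn's problem. Lemma 1 is classical, and its proof adapts a familiar construction of discontinuous automorphisms of $\mathbb C$ (see [13]). No result from these papers is assumed.

## 3. A lemma on polynomial maps

**Lemma 1.** *Let $\Phi:\mathbb C^p\to\mathbb C^q$ be a polynomial map with rational coefficients. If its derivative is surjective at some point, then its image is dense.*

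*Proof.* By the implicit function theorem, the image contains a nonempty open set $U$. Let $U'\subseteq\mathbb C^q$ be any nonempty open set. The field $K=\mathbb Q(\sqrt{-1})$ is dense in $\mathbb C$, so there are $a,b\in K^q$ with
$$a+\sqrt2\,b\in U,\qquad a-\sqrt2\,b\in U'.$$
Write $a+\sqrt2\,b=\Phi(x)$, and let $\sigma$ be the automorphism of $K(\sqrt2)$ that fixes $K$ and sends $\sqrt2$ to $-\sqrt2$.

Extend $\sigma$ to a field embedding $K(\sqrt2,x_1,\dots,x_p)\to\mathbb C$, one generator at a time. If the generator is algebraic over the preceding field, send it to a root of the $\sigma$-image of its minimal polynomial. Otherwise send it to any number transcendental over the countable image of that field. Applying $\sigma$ coordinatewise gives
$$\Phi(\sigma x)=\sigma\Phi(x)=a-\sqrt2\,b\in U'.\qquad\square$$

## 4. Local minimizers

Let $f(x)=x^2+x^{-2}$ and $F(A)=\operatorname{tr}f(S_A)$. We use only two facts about $f$. Its derivative is strictly increasing on $(0,\infty)$, and for positive definite $S$ and Hermitian $H\to0$,
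$$\operatorname{tr}f(S+H)=\operatorname{tr}f(S)+\operatorname{tr}\big(f'(S)H\big)+o(\|H\|).\tag{1}$$
Formula (1) follows from $(S+H)^{-1}=S^{-1}-S^{-1}HS^{-1}+O(\|H\|^2)$.

**Proposition 2.** *Let $A$ be a Euclidean local minimizer of $F$ on $\mathcal P$. Then $S_A$ commutes with every $P_i$, and $\lambda(S_A)\prec\lambda(S_B)$ for every $B\in\mathcal P$.*

The idea is to cut the spectrum of $S_A$ at a level $c$. This writes $A$ as a matrix of small rank plus a matrix whose blocks have small ranks. Local minimality forces every $d\times n$ matrix to be a limit of such sums, and this gives the eigenvalue inequalities.

*Proof.* Write $S=S_A$ and $G=f'(S)$. For a $d\times n$ matrix $X$ with $A_i^*X_i=0$ for all $i$, put
$$A_i(t)=(A_i+tX_i)\,\big(I+t^2v_i^{-2}X_i^*X_i\big)^{-1/2},\qquad Y_i=v_i^{-1}A_iX_i^*.$$
Then $A_i(t)^*A_i(t)=v_i^2I$, so $A(t)\in\mathcal P$ for small real $t$. Also $\|Y_i\|=\|X_i\|$, because $v_i^{-1}A_i$ is an isometry. Expanding $\sum_i A_i(t)A_i(t)^*$ gives
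$$S_{A(t)}=S+t\,(XA^*+AX^*)+t^2\sum_i\big(X_iX_i^*-Y_iY_i^*\big)+O(t^3).\tag{2}$$

**Step 1: the first variation.** Take $X_i=(I-P_i)GA_i$. By (1) and (2),
$$0=\frac{d}{dt}F(A(t))\Big|_{t=0}=2\operatorname{Re}\sum_i\operatorname{tr}(X_i^*GA_i)=2\sum_i\|X_i\|^2.$$
So the Hermitian matrix $G$ preserves the range of $A_i$, and hence commutes with $P_i$. Since $f'$ is injective, $S$ and $G$ have the same spectral projections. These projections, and $S$ itself, therefore commute with every $P_i$.

**Step 2: the second variation.** Fix $c>0$. Let $E$ be the spectral projection of $S$ for the eigenvalues $\le c$, and write
$$A=L+M,\qquad L=(I-E)A,\qquad M=EA.$$
We claim that $X=0$ is the only $d\times n$ matrix satisfying
$$L^*X=0,\qquad XL^*=0,\qquad M_i^*X_i=0,\qquad X_iM_i^*=0\qquad(1\le i\le m).\tag{3}$$

Since $A^*$ is injective, the first equation gives $EX=X$. The other equations then give
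$$A_i^*X_i=M_i^*X_i=0,\qquad XA^*=XL^*+\sum_iX_iM_i^*=0,\qquad EY_i=v_i^{-1}M_iX_i^*=0.$$
Thus (2) applies and its linear term vanishes. By (1),
$$F(A(t))=F(A)+t^2\sum_i\big(\operatorname{tr}X_i^*GX_i-\operatorname{tr}Y_i^*GY_i\big)+o(t^2).$$
The columns of $X_i$ lie in the range of $E$, where $G\le f'(c)I$. The columns of $Y_i$ lie in the kernel of $E$, where $G>f'(c)I$. So whenever $X_i\ne0$,
$$\operatorname{tr}X_i^*GX_i\ \le\ f'(c)\|X_i\|^2\ =\ f'(c)\|Y_i\|^2\ <\ \operatorname{tr}Y_i^*GY_i.$$
Local minimality therefore forces $X=0$.

**Step 3: from local to global.** Let $r=\operatorname{rank}L=d-\operatorname{rank}E$ and $b_i=\operatorname{rank}M_i$. Consider the polynomial map
$$\Phi(R_0,C_0,\dots,R_m,C_m)=R_0C_0+[R_1C_1\ \cdots\ R_mC_m]\in\mathbb C^{d\times n}.$$
Here $R_0$ is $d\times r$ and $C_0$ is $r\times n$. For $i\ge1$, $R_i$ is $d\times b_i$ and $C_i$ is $b_i\times k_i$. A product with inner dimension zero is the zero matrix.

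Choose a point at which $R_0C_0=L$ and $R_iC_i=M_i$ for $i\ge1$. Suppose $X$ is orthogonal to the range of the derivative of $\Phi$ at this point. Varying one factor at a time gives
$$R_0^*X=0,\qquad XC_0^*=0,\qquad R_i^*X_i=0,\qquad X_iC_i^*=0.$$
These equations imply (3), so $X=0$. Hence the derivative is surjective, and by Lemma 1 the image of $\Phi$ is dense.

For each $B$ in the image there is an orthogonal projection $Q$ with
$$\operatorname{rank}Q=d-r,\qquad \operatorname{rank}(QB_i)\le b_i\quad(1\le i\le m).\tag{4}$$
Indeed, take any $Q$ of rank $d-r$ that annihilates the $r$ columns of the corresponding $R_0$. The orthogonal projections of rank $d-r$ form a compact set, and upper bounds on rank pass to limits. So *every* $B\in\mathbb C^{d\times n}$ admits a $Q$ satisfying (4).

**Step 4: comparison of spectra.** Let $B\in\mathcal P$ and take $Q$ as in (4). The matrix $QB_i$ has at most $b_i$ nonzero singular values, each at most $v_i$. By Step 1, $EP_i$ is a projection. It has the same range as $EA_i=M_i$, so its trace is $b_i$. Therefore
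$$\operatorname{tr}QS_B=\sum_i\|QB_i\|^2\ \le\ \sum_iv_i^2b_i=\operatorname{tr}ES,\qquad\text{and}\qquad\operatorname{tr}Q=\operatorname{tr}E.$$

Put $\alpha=\lambda(S)$ and $\beta=\lambda(S_B)$. Given $j$, apply the above with $c=\beta_j$ to get
$$\sum_{l\ge j}(c-\alpha_l)\ \le\ \operatorname{tr}E(cI-S)\ \le\ \operatorname{tr}Q(cI-S_B)\ \le\ \sum_{l\ge j}(c-\beta_l).$$
The first inequality holds because $\operatorname{tr}E(cI-S)=\sum_l\max(c-\alpha_l,0)$. The last holds because its right side equals $\sum_l\max(c-\beta_l,0)$, while the diagonal entries of $Q$ in an orthonormal eigenbasis of $S_B$ lie in $[0,1]$.

Thus $\sum_{l\ge j}\alpha_l\ge\sum_{l\ge j}\beta_l$. For $j=1$ both sides equal $\sum v_i^2k_i$. Hence $\alpha\prec\beta$. $\square$

## 5. Proof of the theorem

The equations $A_i^*A_i=v_i^2I$ define a compact set, and $F(A)\to\infty$ as $S_A$ approaches a singular matrix. So $F$ has a global minimizer $A^0\in\mathcal P$. Put $\lambda_v=\lambda(S_{A^0})$. Proposition 2 applied to $A^0$ gives **part 3**.

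**Part 1.** Given a dual pair $(A,W)$, write $W=A^\#+Z$, so that $ZA^*=0$. For real $t$, the matrix $W_t=A^\#+tZ$ is a dual of $A$, and $S_{W_t}=S_A^{-1}+t^2ZZ^*$. Hence
$$\operatorname{RSP}(A,W_t)=F(A)+2t^2\|S_A^{-1/2}Z\|^2+t^4\|ZZ^*\|^2.\tag{5}$$

(d)⇒(a). By (5), every dual pair has potential at least $F(A^0)$, and a pair satisfying (d) attains this value.

(a)⇒(b) is trivial, and (b)⇒(c) holds because $d_S$-balls are $d_P$-open.

(c)⇒(d). If $Z\ne0$, then (5) is strictly increasing for $t\ge0$, which contradicts local minimality at $t=1$. So $W=A^\#$. The map $B\mapsto(B,B^\#)$ is continuous and $\operatorname{RSP}(B,B^\#)=F(B)$, so $A$ is a local minimizer of $F$. Proposition 2 gives $\lambda(S_A)\prec\lambda_v$, and part 3 gives the reverse relation. Hence $\lambda(S_A)=\lambda_v$.

**Part 2.** As just shown, $A$ is a local minimizer of $F$, so Step 1 gives the commutation statement. The range of $A_i$ is therefore the orthogonal sum of its intersections with the eigenspaces $\mathcal H_\mu=\ker(S_A-\mu I)$.

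Pulling this splitting back by the isometry $v_i^{-1}A_i$ gives $\mathbb C^{k_i}=\bigoplus_\mu\mathcal K_{i,\mu}$ and $A_i=\bigoplus_\mu A_{i,\mu}$, where $A_{i,\mu}:\mathcal K_{i,\mu}\to\mathcal H_\mu$. As in [1], some $\mathcal K_{i,\mu}$ may be zero. We have
$$A_{i,\mu}^*A_{i,\mu}=v_i^2I,\qquad \sum_iA_{i,\mu}A_{i,\mu}^*=\mu I_{\mathcal H_\mu}.$$
So each summand is projective and tight. The constants $\mu$ and the dimensions $\dim\mathcal H_\mu$ are the distinct entries of $\lambda_v$ and their multiplicities. They do not depend on the minimizer. $\square$

## 6. Other potentials and real systems

This section is not needed for the theorem. Let $\mathcal P_{\mathbb C}=\mathcal P$, and let $\mathcal P_{\mathbb R}$ be the set of real matrices in $\mathcal P$.

**Corollary 3.** *Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $f\in C^1(0,\infty)$ be strictly convex. The local minimizers of $\operatorname{tr}f(S_A)$ on $\mathcal P_{\mathbb F}$ are exactly the systems with $\lambda(S_A)=\lambda_v$. Such systems exist, and they are global minimizers.*

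*Proof.* Formula (1) holds for every $C^1$ function [14], and $f'$ is strictly increasing. So Proposition 2 holds for $f$.

It also holds for a local minimizer on $\mathcal P_{\mathbb R}$, with $B$ still ranging over all of $\mathcal P$. To see this, run Steps 1 and 2 with real $X$, and choose real factorizations in Step 3. The Jacobian of $\Phi$ is then a real matrix of full row rank, so it is surjective over $\mathbb C$ as well. The rest is unchanged.

In both cases a local minimizer satisfies $\lambda(S_A)\prec\lambda_v$, and part 3 gives equality.

Conversely, $\alpha\prec\beta$ implies $\sum f(\alpha_l)\le\sum f(\beta_l)$ for convex $f$ [15, Theorem II.3.1]. By part 3, every system with spectrum $\lambda_v$ is therefore a global minimizer. Such a system exists in $\mathcal P_{\mathbb F}$ because $\operatorname{tr}(S_A^2+S_A^{-2})$ attains its minimum there. $\square$

For $f(x)=x^2$ this is the Benedetto–Fickus theorem for real or complex fusion frames with arbitrary weights and dimensions. It removes the hypothesis in [8, Corollary 1.15] that a tight fusion frame exists.
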